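\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flap}{(-\Delta)^{1/2}}

\title{Shape optimization for the half-Laplacian and the Stokes operator:\\ discs and stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize, under a volume constraint, the energy of the vector-valued operator with symbol $|\xi|I+\gamma\,\xi\otimes\xi/|\xi|$. The value $\gamma=0$ gives the scalar problem of Dalibard and G\'erard-Varet, and $\gamma=1$ gives the Stokes slip problem that they left open. For an isolated patch, we prove that balls are the only minimizers of the energy averaged over the direction of the load, among all measurable sets and with a sharp stability estimate. For periodic patterns and a fixed direction, we prove that stripes parallel to the flow are the only minimizers in a range of parameters which is sharp up to universal constants. For the Stokes operator in a square cell, this range contains all slip fractions between $0.48$ and $0.64$.
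\end{abstract}

\section{Introduction}

We study optimal shapes for the system
\begin{equation}\label{EL}
\Lambda_\gamma v=e\ \text{ in }\Om,\qquad v=0\ \text{ in }\Om^c .
\end{equation}
Here $\Om\subset\R^n$ is a measurable set of finite positive measure, $n\ge2$, the load $e\in\R^n$ is a constant vector, and $\Lambda_\gamma$ is the Fourier multiplier with matrix symbol
$$
\Lambda_\gamma(\xi)=|\xi|\,I+\gamma\,\frac{\xi\otimes\xi}{|\xi|},\qquad \gamma>-1 .
$$
Let $\cQ_\gamma(v)=\langle\Lambda_\gamma v,v\rangle$. The energy of \eqref{EL} is
\begin{equation}\label{def:J}
J_\gamma(\Om,e):=\inf_{\substack{v\in H^{1/2}(\R^n;\R^n)\\ v=0\text{ a.e. in }\Om^c}}
\Big(\frac12\cQ_\gamma(v)-\int_{\R^n}e\cdot v\Big)=-\frac12\,e\cdot M_\gamma(\Om)e .
\end{equation}
The minimizer is linear in $e$, so the last equality defines a symmetric matrix $M_\gamma(\Om)$.

When $\gamma=0$ and $|e|=1$, this is the energy of the scalar equation $\flap u=1$. Dalibard and G\'erard-Varet \cite{DGV} proved that in the plane its smooth connected minimizers of given area are discs. They introduced this problem as a model for drag reduction by a hydrophobic wall. In the physical problem, a Stokes fluid slips freely on a periodic subset of a plane wall and sticks to the rest, and one looks for the best pattern with a given slip fraction. This corresponds to $\gamma=1$, on a torus. It is described as out of reach in \cite{DGV}, on account of two features: the Stokes operator and the periodicity. We treat them in turn.

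\medskip
We begin with the operator. If $\gamma\ne0$, the load singles out a direction, and balls do not minimize $J_\gamma(\cdot,e)$ (Remark \ref{rem:ellipse}). We therefore consider the mean of $J_\gamma(\Om,e)$ over unit vectors $e$, which is $-\frac1{2n}\tr M_\gamma(\Om)$. Let $B$ be a ball with $|B|=|\Om|$, and let
$$
\cA(\Om)=\inf_{a\in\R^n}\frac{|\Om\,\triangle\,(a+B)|}{|\Om|},\qquad
\cI(\Om)=\iint_{\Om\times\Om}\frac{dx\,dy}{|x-y|^{n-1}} .
$$

\begin{theorem}\label{thm:ball}
Let $n\ge2$ and $-1/n\le\gamma\le1$. For every measurable $\Om\subset\R^n$ of finite positive measure,
\begin{equation}\label{main}
\frac{\tr M_\gamma(\Om)}{\tr M_\gamma(B)}\le\frac{\cI(\Om)}{\cI(B)}\le1-c_n\,\cA(\Om)^2,
\end{equation}
where $c_n>0$ depends only on $n$. The exponent $2$ is optimal.
\end{theorem}

Since $M_\gamma(B)$ is a multiple of the identity, we deduce the following.

\begin{corollary}\label{cor:ball}
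Let $-1/n\le\gamma\le1$. Among sets of given measure, balls are, up to null sets, the only minimizers of the mean of $J_\gamma(\Om,e)$ over $|e|=1$. They are also the only minimizers of $\max_{|e|=1}J_\gamma(\Om,e)$.
\end{corollary}

For $n=2$, the value $\gamma=0$ recovers \cite[Corollary 4]{DGV}, and $\gamma=1$ extends it to the Stokes operator. The value $\gamma=\nu/(1-\nu)$ describes a flat crack under shear in an isotropic elastic body of Poisson ratio $\nu$. Our range of $\gamma$ is exactly the physical range $-1\le\nu\le1/2$.

\medskip
We turn to periodic patterns, for which we keep the direction of the flow fixed. Let $\T=(\R/\ell\Z)\times(\R/L\Z)$, with coordinates $(x,y)$, and let the shear be directed along $e_1$. Integrals and Fourier coefficients on a torus always refer to its probability measure. For a measurable $\Om\subset\T$ occupying a fraction $\phi\in(0,1)$ of the cell, the \emph{slip length} is
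\begin{equation}\label{def:b}
b_\gamma(\Om):=\sup_{\substack{v\in H^{1/2}(\T;\R^2)\\ v=0\text{ a.e. in }\Om^c}}\Big(2\int_\T v_1-\cQ_\gamma(v)\Big).
\end{equation}
It is $-2$ times the energy, so we wish to maximize it. A \emph{stripe} is a set which agrees a.e.\ with $\{y\in I\}$ for an arc $I$. We say that \emph{stripes are uniquely optimal} if every $\Om$ of fraction $\phi$ satisfies
\begin{equation}\label{stripes}
b_\gamma(\Om)\le\frac L\pi\,\ln\sec\frac{\pi\phi}2,
\end{equation}
with equality exactly when $\Om$ is a stripe.

\begin{theorem}\label{thm:explicit}
Let $0\le\gamma\le1$ and $\tau(\phi)=2(1+\gamma)\frac L\ell\ln\sec\frac{\pi\phi}2$. Stripes are uniquely optimal whenever
\begin{equation}\label{criterion}
\phi\,\tau'(\phi)<\tau(\phi)\big(1+\tau(\phi)\big)\qquad\text{and}\qquad1+\tau(\phi)<(1-\phi)\,\tau'(\phi).
\end{equation}
For the Stokes operator, these conditions hold if $\ell\le L$ and $0.48\le\phi\le0.64$.
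\end{theorem}

The next result determines, up to constants, all the parameters for which stripes are optimal. The criterion is that the slip band and the no-slip band are both wide compared with the streamwise period.

\begin{theorem}\label{thm:threshold}
There are universal constants $0<c_*<C_*$ such that, for all $0\le\gamma\le1$, all $\ell,L>0$ and all $\phi\in(0,1)$:
\begin{enumerate}
\item[i)] if $\min(\phi,1-\phi)\,L\ge C_*\,\ell$, stripes are uniquely optimal;
\item[ii)] if $\min(\phi,1-\phi)\,L\le c_*\,\ell$, some pattern of fraction $\phi$ violates \eqref{stripes}.
\end{enumerate}
\end{theorem}

We comment on the proofs. The system \eqref{EL} is not suited to moving planes or to the symmetrization of $v$. For Theorem \ref{thm:ball}, we write $\Lambda_\gamma$ as an average of one-dimensional half-Laplacians with nonnegative matrix weights, and we optimize on each line separately. Nothing is lost for the ball, because its solution is optimal on all lines at once.

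In the periodic problem, optimizing separately on the lines across the flow is not enough. The right-hand side of \eqref{stripes} is convex in $\phi$, so slices of unequal widths would do better than a stripe. The point is to show that the coupling between slices costs more than this gain, for arbitrary measurable patterns.

Some questions remain open. We do not find the exact thresholds in Theorem \ref{thm:threshold}, nor the optimal patterns in case ii). We also do not identify the best isolated patch for a fixed direction when $\gamma\neq0$.

\medskip
Let us review earlier work. In the scalar case, the rigidity theorem of \cite{DGV} was extended to all dimensions and all orders $s\in(0,1)$ by Fall and Jarohs \cite{FJ}, and the shape derivative by Djitte, Fall and Weth \cite{DFW}. The optimality of balls among arbitrary sets follows from rearrangement \cite{AL}. A stability estimate was obtained by Brasco, Cinti and Vita \cite{BCV}, and the sharp exponent $2$ recently by Goldman, Novaga and Ruffini \cite{GNR}. Thus for $\gamma=0$ the stability statement in Theorem \ref{thm:ball} is known, although our proof is different. The inequality for $\gamma\ne0$ is stronger than the scalar one (Remark \ref{rem:stronger}).

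For the Stokes operator, the slip length of stripes was computed by Philip \cite{Ph}; see also \cite{LaSt}. Circular patches are treated in \cite{SP}, scaling laws for the usual patterns in \cite{Yb}, and their homogenization in \cite{BDG}. Feuillebois, Bazant and Vinogradova \cite{FBV} showed that parallel stripes are optimal in the thin channel limit, where the problem becomes local. We know of no earlier proof of optimality among all patterns for the nonlocal problem \eqref{def:b}.

The averaging over lines is borrowed from the work of Loss and Sloane \cite{LoSl} on Hardy inequalities. The positivity of the elastic kernel for $-1<\nu<1/2$ is familiar from models of dislocations \cite{GM}. The second inequality in \eqref{main} is due to Frank and Lieb \cite{FL}, after Christ.

\medskip
Section \ref{sec:prelim} gathers facts about the operator, rearrangements and the one-dimensional problem. Theorem \ref{thm:ball} is proved in Section \ref{sec:ball}, and Theorems \ref{thm:explicit} and \ref{thm:threshold} in Section \ref{sec:stripes}.

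\section{Preliminaries}\label{sec:prelim}

\subsection{Reminders on the Stokes operator}

Consider the Stokes equations in $\{z>0\}$, with tangential velocity $v$ and zero normal velocity at $z=0$. After a Fourier transform along the wall, the tangential velocity, normal velocity and pressure are
$$
\Big(\hat v-z\,\frac{\xi\,(\xi\cdot\hat v)}{|\xi|}\Big)e^{-|\xi|z},\qquad
-iz\,(\xi\cdot\hat v)\,e^{-|\xi|z},\qquad-2i\,(\xi\cdot\hat v)\,e^{-|\xi|z}.
$$
The $z$-derivative of the first expression at $z=0$ is $-\Lambda_1(\xi)\hat v$. After adding the shear flow $ze$, the conditions of zero stress on $\Om$ and zero velocity on $\Om^c$ become \eqref{EL} with $\gamma=1$.

\subsection{Rearrangement inequalities}\label{ssec:rearr}

For a function $g$ on $\R$ or on a circle, let $g^*$ be the symmetric decreasing rearrangement of $|g|$, and let $\cE(g)=\langle\flap g,g\rangle$. In both settings the heat kernel $p_t$ is positive and symmetric decreasing. The Riesz inequality (see \cite{BT} for the circle) therefore gives
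\begin{equation}\label{riesz}
\langle f,p_t*g\rangle\le\langle f^*,p_t*g^*\rangle,\qquad f,g\in L^2 .
\end{equation}
Combined with the formula
\begin{equation}\label{subord}
|\xi|=\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-t|\xi|^2}\big)\,t^{-3/2}\,dt,
\end{equation}
this yields $\cE(g^*)\le\cE(|g|)\le\cE(g)$. The heat kernel of $\T$ is a product. Hence, in the same way, rearranging every slice $u(x,\cdot)$ of a function on $\T$ does not increase $\langle\flap u,u\rangle$.

We also use the following theorem \cite[Section 2.1]{FL}. If $0<\lambda<n$ and $|B|=|\Om|$, then
\begin{equation}\label{FL}
\iint_{\Om\times\Om}\frac{dx\,dy}{|x-y|^\lambda}\le\iint_{B\times B}\frac{dx\,dy}{|x-y|^\lambda}-c_{n,\lambda}\,|\Om|^{2-\lambda/n}\cA(\Om)^2,\qquad c_{n,\lambda}>0 .
\end{equation}

\subsection{The Dirichlet problem in dimension one}

On the line, the function $U(t)=((t-a)(b-t))_+^{1/2}$ solves $\flap U=1$ in $(a,b)$, and $\int U=\frac\pi8(b-a)^2$. Thus
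\begin{equation}\label{weak1d}
\cE(U,g)=\int g\qquad\text{for all }g\in H^{1/2}(\R)\text{ vanishing outside }(a,b).
\end{equation}

\begin{lemma}\label{lem:line}
If $g\in H^{1/2}(\R)$ vanishes outside a set $\omega$ of finite measure, and $\lambda\in\R$, then
$$
2\lambda\int g-\cE(g)\le\frac\pi8\,\lambda^2|\omega|^2 .
$$
Equality holds for $\omega=(a,b)$ and $g=\lambda U$.
\end{lemma}

\begin{proof}
Replacing $(\lambda,g)$ by $(|\lambda|,g^*)$, we may assume that $\omega$ is an interval. By \eqref{weak1d}, the difference of the two sides is then $\cE(g-\lambda U)$.
\end{proof}

We now work on the circle $\R/2\pi\Z$, where $\cE(g)=\sum|k||\hat g(k)|^2$. For $0\le\alpha<\pi$, let $I_\alpha=(-\alpha,\alpha)$ and
$$
T(\alpha)=2\ln\sec\frac\alpha2,\qquad
\rho_\alpha(y)=\frac{|\sin(y/2)|}{\sqrt{\sin^2(y/2)-\sin^2(\alpha/2)}}\,\mathbf 1_{\alpha<|y|\le\pi}.
$$
It is classical that the arc complementary to $I_\alpha$ has logarithmic capacity $\cos(\alpha/2)$ and equilibrium density $\rho_\alpha$. Its potential $\sum_{k\ne0}\hat\rho_\alpha(k)e^{iky}/|k|$ equals $T(\alpha)$ on that arc and is smaller on $I_\alpha$. Subtracting the potential from $T(\alpha)$ gives Philip's solution $u_\alpha$ \cite{Ph}. It is positive on $I_\alpha$, vanishes elsewhere, and satisfies
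\begin{equation}\label{philip}
\flap u_\alpha=1-\rho_\alpha,\qquad
\hat u_\alpha(0)=\cE(u_\alpha)=H(\rho_\alpha)=T(\alpha),\qquad H(\rho):=\sum_{k\ne0}\frac{|\hat\rho(k)|^2}{|k|}.
\end{equation}
Note that $\rho_\alpha\in L^{3/2}$ and $H^{1/2}\subset L^3$. Hence $\langle\rho_\alpha,g\rangle=0$ whenever $g\in H^{1/2}$ vanishes a.e.\ outside $I_\alpha$.

\begin{lemma}\label{lem:circle}
Let $g\in H^{1/2}(\R/2\pi\Z)$ vanish outside a set $\omega$ of length $2\alpha<2\pi$. Then
\begin{equation}\label{1dcircle}
\hat g(0)^2\le T(\alpha)\,\cE(g),\qquad\text{that is,}\qquad2\lambda\,\hat g(0)-\cE(g)\le\lambda^2\,T(\alpha)\quad\forall\lambda\in\R .
\end{equation}
If $\alpha>0$ and $2\hat g(0)-\cE(g)=T(\alpha)$, then $\omega$ is an arc up to a null set.
\end{lemma}

\begin{proof}
By \eqref{philip}, $2|\lambda|\int g^*-\cE(g^*)=\lambda^2T(\alpha)-\cE(g^*-|\lambda|u_\alpha)$, which gives \eqref{1dcircle}.

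In the case of equality, $g^*=u_\alpha$ and $\cE(|g|)=\cE(g^*)$. By \eqref{riesz} and \eqref{subord}, $\langle|g|,p_t*|g|\rangle=\langle g^*,p_t*g^*\rangle$ for all $t>0$. We compare the coefficients of $e^{-t}$ and find that, after a rotation of $g$, $\int|g|\cos y=\int g^*\cos y$. Among sets of given length, only the centered arc maximizes the integral of $\cos y$. So almost all level sets of $|g|$ are centered arcs, and $|g|=u_\alpha$. Thus $\omega$ contains an arc of length $2\alpha$, up to a null set.
\end{proof}

For $\mu>0$, we shall also need the screened energy
$$
N(\rho)=\sum_{k\in\Z}\frac{|\hat\rho(k)|^2}{\sqrt{k^2+\mu^2}} .
$$

\begin{lemma}\label{lem:N}
The function $\alpha\mapsto N(\rho_\alpha)$ is nondecreasing on $[0,\pi)$. Moreover, there is a universal constant $C$ such that
\begin{equation}\label{Nbound}
N(\rho_{\pi-\delta})\le C\,\frac{\ln(\mu\delta)}{\mu\delta}\qquad\text{if }0<\delta\le\pi\text{ and }\mu\delta\ge4 .
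\end{equation}
\end{lemma}

\begin{proof}
Let $t=\cos\alpha$. We use three standard properties of the Legendre polynomials \cite{Sz}:
\begin{gather*}
P_k(t)=\frac2\pi\int_\alpha^\pi\frac{\sin((k+\frac12)y)}{\sqrt{2(\cos\alpha-\cos y)}}\,dy,\qquad
P_k(t)^2\le\frac C{1+k\sin\alpha},\\
(1+t)(P_k'-P_{k-1}')=k\,(P_k+P_{k-1}).
\end{gather*}
The first one gives $\hat\rho_\alpha(\pm k)=\frac12(P_k-P_{k-1})(t)$ for $k\ge1$, while $\hat\rho_\alpha(0)=1$.

Let $N_K(t)$ be the part $|k|\le K$ of the sum defining $N(\rho_\alpha)$. The numbers $r_k=k/\sqrt{k^2+\mu^2}$ increase from $r_0=0$ to $1$. By the third property and a summation by parts,
$$
(1+t)N_K'(t)=\sum_{k=1}^Kr_k(P_k^2-P_{k-1}^2)=r_KP_K^2-\sum_{k=0}^{K-1}(r_{k+1}-r_k)P_k^2\le P_K^2 .
$$
We integrate over a compact subinterval of $(-1,1]$ and let $K\to\infty$. Since $\int_{-1}^1P_K^2\to0$, we find that $N(\rho_\alpha)$ is nonincreasing in $t$.

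If $\delta\le\pi/2$ and $\mu\delta\ge2$, the second property gives
$$
N(\rho_{\pi-\delta})\le C\sum_{k\ge0}\frac1{(k+\mu)(1+k\delta)}\le C\Big(\frac1\mu+\frac{\ln(\mu\delta)}{\mu\delta-1}\Big)\le C'\,\frac{\ln(\mu\delta)}{\mu\delta}.
$$
For $\delta>\pi/2$, we use $N(\rho_{\pi-\delta})\le N(\rho_{\pi/2})$.
\end{proof}

\section{Optimality of the ball by averaging over lines}\label{sec:ball}

In this section we prove Theorem \ref{thm:ball}. We denote by $d\theta$ the uniform probability measure on $S^{n-1}$, and we set $a_n=\int|\theta_1|\,d\theta$.

\subsection{An integral formula for the energy}

We have $\int|\theta_1|^3d\theta=\frac{2a_n}{n+1}$. Since $|\theta|=1$, it follows that $\int|\theta_1|\theta_j^2\,d\theta=\frac{a_n}{n+1}$ for $j\ne1$. By rotation invariance,
$$
\int|\xi\cdot\theta|\,I\,d\theta=a_n\Lambda_0(\xi),\qquad\int|\xi\cdot\theta|\,\theta\otimes\theta\,d\theta=\frac{a_n}{n+1}\Lambda_1(\xi).
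$$
As $\Lambda_\gamma=(1-\gamma)\Lambda_0+\gamma\Lambda_1$, we obtain
\begin{equation}\label{symbol}
a_n\Lambda_\gamma(\xi)=\int|\xi\cdot\theta|\,K(\theta)\,d\theta,\qquad K(\theta):=(1-\gamma)I+(n+1)\gamma\,\theta\otimes\theta .
\end{equation}
The eigenvalues of $K(\theta)$ are $1-\gamma$ and $1+n\gamma$. Therefore $K\ge0$ exactly when $-1/n\le\gamma\le1$. We also note that
\begin{equation}\label{trK}
\tr K(\theta)=n+\gamma,\qquad\int K(\theta)\,d\theta=\frac{n+\gamma}n\,I .
\end{equation}

For $z\in\theta^\perp$, let $v_{\theta,z}(t)=v(z+t\theta)$ and $\omega_{\theta,z}=\{t:z+t\theta\in\Om\}$. By \eqref{symbol} and Plancherel's theorem,
\begin{equation}\label{lines}
a_n\cQ_\gamma(v,\varphi)=\int\!\!\int_{\theta^\perp}\cE\big(K(\theta)v_{\theta,z},\varphi_{\theta,z}\big)\,dz\,d\theta,\qquad v,\varphi\in H^{1/2}(\R^n;\R^n),
\end{equation}
where $\cE$ is summed over the components.

\subsection{Proof of the inequality}

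Let $v$ be admissible in \eqref{def:J}, and let $p=\frac{na_n}{n+\gamma}\,e$. For each $\theta$ and almost every $z$, the function $v_{\theta,z}$ belongs to $H^{1/2}(\R)$ and vanishes outside $\omega_{\theta,z}$, which has finite measure. We apply Lemma \ref{lem:line} to each component of $K(\theta)^{1/2}v_{\theta,z}$, taking for $\lambda$ the same component of $K(\theta)^{1/2}p$. The sum of these inequalities is
\begin{equation}\label{oneline}
2\int_\R K(\theta)p\cdot v_{\theta,z}\,dt-\cE\big(K(\theta)v_{\theta,z},v_{\theta,z}\big)\le\frac\pi8\,\big(p\cdot K(\theta)p\big)\,|\omega_{\theta,z}|^2 .
\end{equation}
We integrate in $z$ and $\theta$ and divide by $a_n$. By \eqref{trK} and \eqref{lines}, the left-hand side becomes $2\int e\cdot v-\cQ_\gamma(v)$. Taking the supremum over $v$, we get
\begin{equation}\label{matrix}
e\cdot M_\gamma(\Om)e\le\frac{\pi n^2a_n}{8(n+\gamma)^2}\int\big(e\cdot K(\theta)e\big)\int_{\theta^\perp}|\omega_{\theta,z}|^2\,dz\,d\theta .
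\end{equation}
If $\Om=B(0,R)$, the function $v=(R^2-|x|^2)_+^{1/2}\,p$ gives equality in \eqref{oneline} on every line. Hence \eqref{matrix} is an equality for balls.

In polar coordinates,
$$
\int\!\!\int_{\theta^\perp}|\omega_{\theta,z}|^2\,dz\,d\theta=\int_\Om\int\!\!\int_\R\mathbf 1_\Om(x+t\theta)\,dt\,d\theta\,dx=\frac{2\,\cI(\Om)}{|S^{n-1}|}.
$$
Summing \eqref{matrix} over an orthonormal basis, we find
$$
\tr M_\gamma(\Om)\le\frac{\pi n^2a_n}{4(n+\gamma)|S^{n-1}|}\,\cI(\Om),
$$
again with equality for balls. This is the first inequality in \eqref{main}. The second one is \eqref{FL} with $\lambda=n-1$.

\subsection{Ellipsoids and sharpness}

Let $D=\operatorname{diag}(\exp\eps,\exp(-\eps),1,\dots,1)$, $\Om_\eps=\{|Dx|<1\}$ and $W(x)=(1-|Dx|^2)_+^{1/2}$. On a chord of direction $\theta$, $W$ is $|D\theta|$ times the function $U$ of \eqref{weak1d}. By \eqref{lines}, for any vector $p$, $\Lambda_\gamma(Wp)$ equals the constant $a_n^{-1}\int|D\theta|K(\theta)p\,d\theta$ in $\Om_\eps$. Thus, for all $\gamma>-1$,
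\begin{equation}\label{ellipsoid}
M_\gamma(\Om_\eps)=a_n\Big(\int_{\R^n}W\Big)\Big(\int|D\theta|\,K(\theta)\,d\theta\Big)^{-1}.
\end{equation}
Neither $|\Om_\eps|$ nor $\int W$ depends on $\eps$. The trace of \eqref{ellipsoid} is smooth in $\eps$, and it is even, as one sees by exchanging $x_1$ and $x_2$. So it differs from its value at $0$ by $O(\eps^2)$, while $\cA(\Om_\eps)$ is of order $|\eps|$. The exponent $2$ is therefore optimal, and Theorem \ref{thm:ball} is proved.\qed

\begin{remark}\label{rem:ellipse}
If $\gamma\ne0$, the first diagonal entry of \eqref{ellipsoid} has a nonzero derivative at $\eps=0$. Hence balls are not optimal for a fixed direction. For $n=2$, the eigenvalues of \eqref{ellipsoid} are
$$
\frac8{3(2+\gamma)}\Big(1\pm\frac{3\gamma}{2(2+\gamma)}\,\eps+\frac34\,\eps^2+O(\eps^3)\Big)^{-1}.
$$
When $\gamma>1+\sqrt3$, their sum has a strict local minimum at $\eps=0$. So some restriction on $\gamma$ is needed in Theorem \ref{thm:ball}.
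\end{remark}

\begin{remark}\label{rem:stronger}
Let $u$ be the scalar solution in $\Om$. Testing \eqref{def:J} with $e=e_i$ and $v=\frac n{n+\gamma}ue_i$, and summing over $i$, gives $\tr M_\gamma(\Om)\ge\frac n{n+\gamma}\tr M_0(\Om)$. By \eqref{ellipsoid}, equality holds for balls. Thus the left-hand side of \eqref{main} is smallest at $\gamma=0$.
\end{remark}

\section{Optimality of stripes in the periodic problem}\label{sec:stripes}

We now prove Theorems \ref{thm:explicit} and \ref{thm:threshold}. Throughout, $0\le\gamma\le1$. By scaling we assume that $L=2\pi$, and we set $\mu=L/\ell$. The frequencies are then $k=(k_1,k_2)\in\mu\Z\times\Z$.

\subsection{Decomposition into slices}

We write $\E$ for the average in $x$. Let $2\alpha(x)$ be the length of the slice $\{y:(x,y)\in\Om\}$, and let
$$
\alpha_0=\E\alpha=\pi\phi,\qquad\delta_0=\pi-\alpha_0,\qquad T_0=T(\alpha_0).
$$
Thus $T_0$ is the right-hand side of \eqref{stripes}. For a scalar function $u\in H^{1/2}(\T)$, we denote by $u_x=u(x,\cdot)$ its slices and by $m(x)$ their means. We also set $\bar u=\E u_x$, $\bar m=\E m$ and $Q(u)=\sum|k||\hat u(k)|^2$. Note that $\E\,\cE(u_x)=\sum|k_2||\hat u(k)|^2$.

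Let $v$ be admissible in \eqref{def:b} and let $u=v_1$. Discarding nonnegative terms, we have
\begin{equation}\label{scalar}
\cQ_\gamma(v)\ge Q(u)+\gamma\sum_{k_1}|k_1||\hat u(k_1,0)|^2 .
\end{equation}

\begin{lemma}\label{lem:constant}
If $\alpha(x)=\alpha_0$ a.e., then $b_\gamma(\Om)\le T_0$, with equality if and only if $\Om$ is a stripe.
\end{lemma}

\begin{proof}
Since $\Om^c$ has positive measure, $\cQ_\gamma$ is coercive on admissible fields, and \eqref{def:b} has a maximizer $v$. By \eqref{scalar} and Lemma \ref{lem:circle},
$$
b_\gamma(\Om)\le\E\big[2m-\cE(u_x)\big]-\sum(|k|-|k_2|)|\hat u(k)|^2\le T_0 .
$$
If equality holds, then $u$ does not depend on $x$, and $2m-\cE(u_x)=T_0$. By Lemma \ref{lem:circle} and its proof, $\{u\ne0\}$ is a stripe of fraction $\phi$. It is contained in $\Om$, so the two sets agree. Conversely, for the stripe $\{y\in I_{\alpha_0}\}$ the field $u_{\alpha_0}(y)e_1$ gives the value $T_0$.
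\end{proof}

To prove that stripes are uniquely optimal, it is therefore enough to show that
\begin{equation}\label{goal}
b_\gamma(\Om)<T_0\quad\text{unless }\alpha(x)=\alpha_0\text{ a.e.}
\end{equation}
In each of the three arguments below, we bound $b_\gamma(\Om)$ in terms of the average of a function of $\alpha(x)$, and we compare this function with its tangent at $\alpha_0$.

\subsection{The explicit criterion}

For Theorem \ref{thm:explicit} we use only the coupling between the means of the slices. Let $\mu_\gamma=(1+\gamma)\mu$, so that $\tau(\psi)=\mu_\gamma T(\pi\psi)$. Since $|k_1|\ge\mu$ when $k_1\ne0$, \eqref{scalar} gives
\begin{equation}\label{variance}
\cQ_\gamma(v)\ge\E\,\cE(u_x)+\mu_\gamma\big(\E[m^2]-\bar m^2\big).
\end{equation}
Let $G=\tau/(1+\tau)$, extended continuously by $G(1)=1$. Lemma \ref{lem:circle} can be written
$$
\mu_\gamma m^2\le G(\alpha/\pi)\,\big(\cE(u_x)+\mu_\gamma m^2\big),
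$$
and this also holds when $\alpha=\pi$. Set $\bar G=\E\,G(\alpha/\pi)<1$. The Cauchy--Schwarz inequality and \eqref{variance} yield $\mu_\gamma\bar m^2\le\bar G\,(\cQ_\gamma(v)+\mu_\gamma\bar m^2)$. By homogeneity, $b_\gamma(\Om)$ is the best constant in $\bar m^2\le b\,\cQ_\gamma(v)$. Hence
$$
\mu_\gamma b_\gamma(\Om)\le\frac{\bar G}{1-\bar G},\qquad\text{whereas}\qquad\mu_\gamma T_0=\frac{G(\phi)}{1-G(\phi)} .
$$
As $\E[\alpha/\pi]=\phi$, \eqref{goal} follows if the function
$$
F(\psi)=G(\phi)+G'(\phi)(\psi-\phi)-G(\psi)
$$
is positive on $[0,1]\setminus\{\phi\}$.

The conditions \eqref{criterion} say exactly that $F(0)>0$ and $F(1)>0$. Next, $G''$ has the sign of $\tau''(1+\tau)-2\tau'^2$, which is the sign of
$$
1-\mu_\gamma\ln(1-z)-4\mu_\gamma z,\qquad z=\sin^2(\pi\psi/2).
$$
This expression is strictly convex in $z$, and positive near $z=0$ and $z=1$. So $\{G''<0\}$ is an interval $(\psi_1,\psi_2)$. It contains $\phi$: otherwise $F$ would be concave on $[0,\phi]$ or on $[\phi,1]$, and $F(\phi)=F'(\phi)=0$ would force $F(0)\le0$ or $F(1)\le0$.

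On $[\psi_1,\psi_2]$ the function $F$ is strictly convex, hence positive except at $\phi$. On $[0,\psi_1]$ and $[\psi_2,1]$ it is concave with positive values at the endpoints, hence positive. This proves \eqref{goal}.

It remains to check the numerical range. If $\gamma=1$ and $\ell\le L$, then $\mu_\gamma\ge2$. Both conditions \eqref{criterion} persist when $\tau$ is multiplied by a constant larger than $1$, so we may take $\mu_\gamma=2$. Then $\tau(\phi)=4\ln\sec(\pi\phi/2)$, $\tau'(\phi)=2\pi\tan(\pi\phi/2)$, and
$$
\tau(0.48)=1.264\ldots,\quad\tau'(0.48)=5.900\ldots,\qquad\tau(0.64)=2.495\ldots,\quad\tau'(0.64)=9.900\ldots
$$
Thus \eqref{criterion} holds at these two points, and both of them lie in $(\psi_1,\psi_2)$. On this interval, $G(\phi)-\phi G'(\phi)$ increases and $G(\phi)+(1-\phi)G'(\phi)$ decreases. So \eqref{criterion} holds on $[0.48,0.64]$, and Theorem \ref{thm:explicit} is proved.\qed

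\subsection{Upper bound for small slip fractions}\label{ssec:small}

The previous argument does not reach the threshold of Theorem \ref{thm:threshold} i), and we now use the coupling at all frequencies. By \eqref{scalar} and the rearrangement of slices described in paragraph \ref{ssec:rearr},
$$
b_\gamma(\Om)\le b^*:=\sup\big\{2\bar m-Q(u):\ u_x=0\text{ outside }I_{\alpha(x)}\text{ for a.e. }x\big\}.
$$
Let $\cE_\mu$ be the quadratic form on the circle with symbol $\sqrt{k^2+\mu^2}$, and let $\cP=\cE_\mu-\cE$. We write $\E'$ for the average in a second variable $x'$, and $\alpha'$, $m'$ for the values at $x'$. Separating $k_1=0$ from $|k_1|\ge\mu$, we get
\begin{equation}\label{coupling}
Q(u)\ge\cE(\bar u)+\E\,\cE_\mu(u_x-\bar u)=\E\,\cE(u_x)+\frac12\,\E\E'\,\cP(u_x-u_{x'}).
\end{equation}

\begin{lemma}\label{lem:small}
There is a universal $\alpha_*\in(0,1)$ such that \eqref{goal} holds if $\alpha_0\le\alpha_*$ and $\mu\alpha_0>256$.
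\end{lemma}

\begin{proof}
\emph{Step 1: two slices.} The function $u_x-u_{x'}$ vanishes outside $I_\beta$, where $\beta=\max(\alpha,\alpha',\alpha_0)$. If $\beta<\pi/2$, let $\chi$ be equal to $1$ on $I_\beta$, to $0$ outside $I_{2\beta}$, and affine in between. Otherwise let $\chi\equiv1$. In both cases,
$$
m-m'=\langle u_x-u_{x'},\chi\rangle,\qquad\|\chi\|_2^2\le\frac{2\beta}\pi,\qquad\|\partial_y\chi\|_2^2\le\frac1{\pi\beta}.
$$
The inverse of the symbol of $\cP$ is $(\sqrt{k^2+\mu^2}+|k|)/\mu^2\le2/\mu+k^2/\mu^3$. Since $\mu\beta\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{twoslices}
(m-m')^2\le\frac{2\beta}\mu\,\cP(u_x-u_{x'}).
\end{equation}

\emph{Step 2: a weighted bound.} Let $w=w(x)$ be bounded, with $\E w=1$, and let $w'=w(x')$. By \eqref{twoslices},
$$
\cP(u_x-u_{x'})\ge-2(w-w')(m-m')-\frac{2\beta}\mu(w-w')^2 .
$$
We insert this in \eqref{coupling}, and use the identity $\frac12\E\E'[(w-w')(m-m')]=\E[wm]-\bar m$. Together with Lemma \ref{lem:circle}, this gives
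$$
2\bar m-Q(u)\le\E\big[2wm-\cE(u_x)\big]+\frac1\mu\E\E'\big[\beta(w-w')^2\big]\le\E\big[w^2T(\alpha)\big]+\frac1\mu\E\E'\big[\beta(w-w')^2\big].
$$
Here $w^2T(\alpha)$ is read as $0$ where $w=0$. The last expression is quadratic in $w$, so the resulting bound also holds when $\E w\ge1$. Using $\beta\le\alpha+\alpha'+\alpha_0$ and $(w-w')^2\le2(w-1)^2+2(w'-1)^2$, we obtain
\begin{equation}\label{primal}
b^*\le\E\Big[w^2T(\alpha)+\frac4\mu(\alpha+2\alpha_0)(w-1)^2\Big].
\end{equation}

\emph{Step 3: choice of the weight.} Write $\alpha=\alpha_0(1+h)$, so that $h\ge-1$ and $\E h=0$. We take $w=(1-\frac34h)_+$, for which $\E w\ge1$, and we set $f(h)=w^2T(\alpha)/T_0$. The function $4T(\alpha)/\alpha^2$ is smooth near $0$ and equals $1$ there. Hence, as $\alpha_0\to0$, $f$ converges in $C^2([-1,\frac43])$ to
$$
(1+h)^2\big(1-\tfrac34h\big)^2=1+\frac h2+h^2\Big(\big(\tfrac14-\tfrac34h\big)^2-\frac32\Big)\le1+\frac h2-\frac{h^2}2 .
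$$
We can therefore fix $\alpha_*$ such that, for $\alpha_0\le\alpha_*$, the slope $\lambda=f'(0)$ is at least $\frac14$ and $f(h)\le1+\lambda h-\frac14h^2$ on $[-1,\frac43]$. Since $f=0$ for $h\ge\frac43$,
$$
f(h)\le1+\lambda h-\tfrac14\min(h^2,|h|)\qquad\text{for all admissible }h .
$$
Moreover, $(3+h)(w-1)^2\le4\min(h^2,|h|)$ and $T_0\ge\alpha_0^2/4$. So \eqref{primal} gives
$$
b^*\le T_0-\Big(\frac{\alpha_0^2}{16}-\frac{16\alpha_0}\mu\Big)\,\E\min(h^2,|h|),
$$
and \eqref{goal} follows.
\end{proof}

\subsection{Upper bound for the remaining slip fractions}

When $\phi$ may be close to $1$, we argue by duality. We choose a distribution of stress on the no-slip set, which on each slice is a multiple of the equilibrium density.

\begin{lemma}\label{lem:large}
There is a universal $C_1$ such that \eqref{goal} holds if $\alpha_0\ge\alpha_*$ and $\mu\delta_0\ge C_1$.
\end{lemma}

\begin{proof}
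\emph{Step 1: a weighted bound.} Let $w=w(x)\ge0$ be bounded, with $\alpha(x)$ bounded away from $\pi$ on $\{w>0\}$. Assume first that $\E w=1$. Let $R_x=w(x)\rho_{\alpha(x)}$, read as $0$ where $w=0$, and let $\bar R=\E R_x$, which has mean $1$. For $u$ admissible in the definition of $b^*$, we have $\langle R_x,u_x\rangle=0$. Averaging in $x$, we find
$$
\bar m=-\langle\bar R-1,\bar u\rangle-\E\langle R_x-\bar R,u_x-\bar u\rangle .
$$
The forms $H$ and $N$ are dual to $\cE$ and $\cE_\mu$. Hence, by \eqref{coupling},
$$
b^*\le H(\bar R)+\E\,N(R_x-\bar R)=(H-N)(\bar R)+\E\big[w^2N(\rho_\alpha)\big].
$$
The symbol of $H-N$ is positive for $k\ne0$, so $H-N$ is convex on functions of mean $1$. By Jensen's inequality and \eqref{philip},
$$
b^*\le\E\big[w\,\big(T(\alpha)-N(\rho_\alpha)\big)\big]+\E\big[w^2N(\rho_\alpha)\big].
$$
If only $\bar w=\E w\ge1$, we apply this to $w/\bar w$ and use $\bar w^{-2}\le\bar w^{-1}$. The result is
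\begin{equation}\label{dual}
\bar w\,(T_0-b^*)\ge\E\,\Phi,\qquad\Phi:=w\,\big(T_0-T(\alpha)-(w-1)N(\rho_\alpha)\big).
\end{equation}

\emph{Step 2: choice of the weight.} We now write $\pi-\alpha=\delta_0(1+h)$, so that again $h\ge-1$ and $\E h=0$. Only values of $h$ with $\alpha\ge0$ are considered. We have
$$
T_0-T(\alpha)=h\,\sigma(h),\qquad\sigma(h)=\int_0^1\delta_0\cot\frac{\delta_0(1+th)}2\,dt .
$$
Since $\delta_0\le\pi-\alpha_*$, there is a universal $\sigma_*>0$ with $\sigma_*\le\sigma(0)\le2$. The inequality $\sin(\delta/2)\ge\delta/\pi$ on $[0,\pi]$ shows that $|\sigma'|\le\pi^2$ for $h\ge-1/2$. Let $h_1=\sigma_*/(2\pi^2)$. Then $\sigma(h)\ge\sigma_*/2$ for $|h|\le h_1$.

For $h\ge h_1$, the quantity $T_0-T(\alpha)$ is at least $h_1\sigma_*/2$, because it increases with $h$. It is also at least $2\ln(2(1+h)/\pi)$. So there is a universal $c_1>0$ such that
\begin{equation}\label{far}
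T_0-T(\alpha)\ge c_1\big(1+\ln(1+h)\big)\qquad\text{for }h\ge h_1 .
\end{equation}
We fix
$$
\kappa=\max(5\pi^2/\sigma_*,\,4/c_1),\qquad w=(1+\kappa h)_+,\qquad q=\kappa N(\rho_{\alpha_0}).
$$
Then $\E w\ge1$ and $1/\kappa<h_1<1/2$, so \eqref{dual} applies. By \eqref{Nbound}, for $h\ge0$,
$$
(1+h)\,N(\rho_\alpha)\le C\,\frac{\ln(\mu\delta_0)+\ln(1+h)}{\mu\delta_0}.
$$
We can therefore choose a universal $C_1$ such that
\begin{equation}\label{smallN}
q\le\frac{\sigma_*}4,\qquad\kappa h\,N(\rho_\alpha)\le\frac{c_1}2\big(1+\ln(1+h)\big)\quad\text{for }h\ge0 .
\end{equation}

\emph{Step 3: the tangent inequality.} Let $\lambda=\sigma(0)-q\in(0,2]$. We claim that $\Phi>\lambda h$ whenever $h\ne0$.
\begin{itemize}
\item If $h\le-1/\kappa$, then $\Phi=0>\lambda h$.
\item If $-1/\kappa<h\le h_1$, the monotonicity in Lemma \ref{lem:N} gives $(w-1)N(\rho_\alpha)\le qh$, whatever the sign of $h$. Hence $\Phi\ge(1+\kappa h)\,h\,(\sigma(h)-q)$, and
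$$
\Phi-\lambda h\ge h\,\big(\sigma(h)-\sigma(0)\big)+\kappa h^2\big(\sigma(h)-q\big)\ge\Big(\frac{\kappa\sigma_*}4-\pi^2\Big)h^2>0 .
$$
\item If $h>h_1$, then \eqref{far} and \eqref{smallN} give $\Phi\ge(1+\kappa h)\,c_1/2>2h\ge\lambda h$.
\end{itemize}
Since $\Phi=0$ at $h=0$ and $\E h=0$, we have $\E\Phi>0$ unless $h=0$ a.e. By \eqref{dual}, this proves \eqref{goal}.
\end{proof}

The hypothesis of Theorem \ref{thm:threshold} i) reads $\mu\min(\alpha_0,\delta_0)\ge\pi C_*$. So this part of the theorem follows from Lemmas \ref{lem:constant}, \ref{lem:small} and \ref{lem:large}.

\subsection{Lower bounds: patterns that beat stripes}

We finally prove Theorem \ref{thm:threshold} ii). If $\mu<1/2$, we use a band perpendicular to the flow, with $v$ a multiple of $u_{\alpha_0}(\mu x)e_1$. This gives $b_\gamma\ge T_0/((1+\gamma)\mu)>T_0$.

From now on $\mu\ge1/2$, that is, $\ell\le2L$. Write $\min(\phi,1-\phi)L=\eps\ell$ with $\eps$ small, and define $R$ by $\pi R^2=\eps\ell^2$. We may assume that $R\le\ell/8$. Fix a smooth function $0\le\zeta\le1$, supported in the unit disc and equal to $1$ on the disc of radius $1/2$. For $r\le\ell/4$, we regard $\zeta_r=\zeta(\cdot/r)$ as a function on $\T$. With $c,C$ denoting positive universal constants,
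\begin{equation}\label{bump}
\cQ_\gamma(\zeta_re_1)\le2\,\|\zeta_r\|_2\,\|\nabla\zeta_r\|_2\le Cr/\ell .
\end{equation}

If $\phi\le1/2$, let $\Om$ be a disc of radius $R$. It has fraction $\phi$, and
$$
b_\gamma(\Om)\ge\frac{(\int_\T\zeta_R)^2}{\cQ_\gamma(\zeta_Re_1)}\ge c\,\frac{R^3}\ell\ge c'\eps^{3/2}\ell^2,\qquad\text{whereas}\qquad T_0\le C\alpha_0^2\le C\eps^2\ell^2 .
$$
So $b_\gamma(\Om)>T_0$ for small $\eps$.

If $\phi>1/2$, let $\Om^c$ be the disc of radius $R$ centered at $(0,\pi)$. Let $\eta=1-\zeta_{2R}$, with $\zeta_{2R}$ centered at the same point. For every $t\in\R$, the field $v=(u_{\pi-R}(y)+t\eta)\,e_1$ is admissible. By \eqref{philip},
$$
2\int_\T v_1-\cQ_\gamma(v)=T(\pi-R)+2t\int_\T\rho_{\pi-R}(y)\,\eta-t^2\cQ_\gamma(\eta e_1).
$$
Since $\eta=1$ for $|x|\ge2R$, the last integral is at least $1-4R/\ell\ge1/2$. Optimizing in $t$ and using \eqref{bump}, we get $b_\gamma(\Om)\ge T(\pi-R)+c\,\eps^{-1/2}$. On the other hand, $\delta_0=\eps\ell/2<R$, and
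$$
T_0-T(\pi-R)=2\ln\frac{\sin(R/2)}{\sin(\delta_0/2)}\le2\ln\frac R{\delta_0}=\ln\frac4{\pi\eps}.
$$
Again $b_\gamma(\Om)>T_0$ for small $\eps$. This completes the proof of Theorem \ref{thm:threshold}.\qed

\end{document}
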